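# The Diversity–Multiplexing–Complexity Tradeoff of Space-Time Block Codes under GDL Decoding

Claude

*Autonomous unpublished manuscript*

*Abstract*—Multigroup decoding, fast decoding and Generalized Distributive Law (GDL) decoding reduce the cost of maximum-likelihood (ML) decoding of a Space-Time Block Code (STBC) by splitting the ML metric into functions of few symbols. We determine, to leading order, how much can be saved in this way. For a Rayleigh fading channel with $n_r$ receive antennas, let $\mathrm{SNR}^{\kappa^*}$ be the least GDL decoding complexity with which multiplexing gain $r$ and diversity gain $d$ can be attained, over all codes of all delays. For every point on or below the optimal diversity–multiplexing tradeoff (DMT), we prove that
$$(r-1)\,d/n_r\;\le\;\kappa^*\;\le\;r\,(\lceil d/n_r\rceil+1).$$
In particular, the exponent needed for DMT optimality on the $n\times n$ channel is $r(n-r)^2/n+O(n)$. We also find the leading term of the optimal complexity of full-rate $n\times n$ linear designs with $q$-ary real symbols. With non-vanishing determinant it is $q^{2n^2-O(n)}$, which is close to exhaustive search. With full diversity alone it is $q^{3n^2/2+O(n)}$ for GDL decoding and $q^{7n^2/4+O(n)}$ for conditional ML decoding.

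## I. INTRODUCTION

How cheaply an STBC of given rate and reliability can be ML decoded is a central question of space-time coding. Orthogonal designs [2], multigroup decodable codes [3], [5] and fast-decodable codes [4], [5] use Hurwitz-Radon orthogonality of the weight matrices to break the ML search into smaller searches. Natarajan and Rajan [1] called this *conditional ML (CML) decoding*, and showed that GDL message passing on a junction tree is never worse and is sometimes better. They asked whether the GDL can give codes with a better tradeoff between rate and complexity than the known ones. The problem of finding the optimal tradeoff had been posed for multigroup codes in [3].

The known limits apply to restricted classes. Maximal rates have been found for certain square multigroup codes with unitary weight matrices [3], [6]. Berhuy, Markin and Sethuraman [7] proved that fast decoding of a full-rate, full-diversity $n\times n$ code with $q$-ary real symbols costs at least $q^{n^2+1}$. This is about the square root of the cost of exhaustive search, and GDL decoders lie outside their model. Tarokh, Seshadri and Calderbank [8] showed that a space-time trellis code with $b$ bits per channel use and transmit diversity $\tau$ needs at least $2^{b(\tau-1)}$ states, and trellis codes attaining the DMT of [10] were studied in [9]. The bound of [8] is the closest in form to ours, but it concerns trellises ordered by time and does not limit what orthogonality can save. Jaldén and Elia [11] studied the SNR exponent of decoding complexity, and found it to be $r(n-r)$, at integer $r$, for sphere decoding of threaded DMT-optimal $n\times n$ codes.

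We optimize over all codes and all junction trees together. Our results are the following.

- We prove a finite-SNR lower bound on the GDL complexity of every STBC, linear or not, of any delay (Theorem 1, Section III). At high SNR it says that error probability $P_e$ requires complexity about $P_e^{-(r-1)/n_r}$ or more.
- We show that sliding-window linear codes attain every point on or below the DMT with complexity exponent arbitrarily close to $r(\lceil d/n_r\rceil+1)$ (Theorem 2, Section IV). The two bounds together give our main result, Theorem 3.
- For designs of rate $R>1$ with non-vanishing determinant (NVD) on $n_t$ antennas, we show that at least $2n_t(\sqrt R-1)^2$ real symbols must be searched jointly, whatever the delay. At minimal delay, all but $4n_t$ of the symbols must be (Theorem 4, Section V-A).
- For high-rate square full-diversity designs, we find the optimal GDL and CML complexities to leading order. The former is strictly smaller, which answers the question of [1]. We also show that the $g$-group codes of [5] are within one symbol per channel use of the maximal rate (Theorem 5, Section V-B).

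Section II fixes the model, and Section VI lists what remains open. Our lower bounds concern GDL decoders, and hence also CML decoders. They are not bounds on arbitrary algorithms. For instance, lattice-reduction-aided decoders, which are not ML, attain the DMT with complexity exponent zero [12].

*Notations* - Bold letters denote matrices and vectors, $\|\cdot\|$ is the Frobenius or Euclidean norm, and $j=\sqrt{-1}$. Transpose and conjugate transpose are written $(\cdot)^\top$ and $(\cdot)^H$. Logarithms are natural. We write $f\doteq\rho^a$ if $\log f/\log\rho\to a$ as $\rho\to\infty$, and use $\dot\le$ similarly. The letters $c$ and $C$ denote positive constants that may change from line to line.

## II. A BRIEF REVIEW OF GDL DECODING AND THE DMT

### A. Codes and junction trees

The channel is
$$\mathbf Y=\sqrt\rho\,\mathbf{HX}+\mathbf N,$$
where $\mathbf X\in\mathbb C^{n_t\times T}$ and $n_t\ge2$. The entries of $\mathbf H\in\mathbb C^{n_r\times n_t}$ and $\mathbf N$ are i.i.d. $\mathcal{CN}(0,1)$, and the receiver knows $\mathbf H$.

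A code $\mathcal C$ is specified by independent variables $\mathbf x_1,\dots,\mathbf x_N$, uniform on finite sets $\mathcal A_1,\dots,\mathcal A_N$, and a one-to-one map $\mathbf X(\mathbf x_1,\dots,\mathbf x_N)$ with $\mathbb E\|\mathbf X\|^2\le T$. The map need not be linear. We assume $|\mathcal C|\ge2$, and denote the ML codeword error probability by $P_e$. For $\mathcal J\subseteq\{1,\dots,N\}$, the list of variables indexed by $\mathcal J$ is $\mathbf x_{\mathcal J}$, and its alphabet is $\mathcal A_{\mathcal J}$.

*Definition 1:* A *junction tree* for $\mathcal C$ is a finite tree with a *local domain* $\mathcal I_v\subseteq\{1,\dots,N\}$ at each vertex $v$, such that

(i) the vertices containing any given index form a nonempty subtree, and

(ii) for all $\mathbf H$ and $\mathbf Y$, the metric $\|\mathbf Y-\sqrt\rho\,\mathbf{HX}\|^2$ can be written as $\sum_v\alpha_v(\mathbf x_{\mathcal I_v})$.

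The GDL finds the ML codeword on such a tree with complexity order $\max_v|\mathcal A_{\mathcal I_v}|$ [1]. We write $\mathcal O_{\mathsf{GDL}}(\mathcal C)$ for the least such order. The junction trees of [1] satisfy Definition 1, and by [1, Theorem 2] no CML decoder has order below $\mathcal O_{\mathsf{GDL}}(\mathcal C)$.

### B. The DMT and the complexity exponent

Let $d_{a,b}$ be the piecewise linear function through the points $(k,(a-k)(b-k))$, $k=0,\dots,\min(a,b)$, extended by zero to the right. Zheng and Tse [10] showed that an $a\times b$ matrix $\mathbf G$ with i.i.d. $\mathcal{CN}(0,1)$ entries satisfies
$$\Pr\{\det(\mathbf I+\rho\mathbf{GG}^H)\le\rho^y\}\doteq\rho^{-d_{a,b}(y)},\qquad y>0.\tag{1}$$
They also showed that $d^*=d_{n_t,n_r}$ is the optimal DMT. Convexity of the parabola gives
$$d_{a,b}(y)\ge(a-y)(b-y),\qquad 0\le y\le\min(a,b).\tag{2}$$

*Definition 2:* The *optimal complexity exponent* $\kappa^*(r,d)$ is the infimum of all $\kappa$ for which there are a delay $T$ and codes $\mathcal C_\rho$ of that delay with
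$$|\mathcal C_\rho|\doteq\rho^{rT},\qquad P_e\;\dot\le\;\rho^{-d},\qquad\mathcal O_{\mathsf{GDL}}(\mathcal C_\rho)\;\dot\le\;\rho^\kappa.$$
The variables, the encoder and the junction tree may all depend on $\rho$.

## III. A LOWER BOUND ON THE GDL COMPLEXITY OF EVERY STBC

The bound is obtained in two steps. First, a junction tree with small local domains yields many mutually orthogonal subcodes. Second, each subcode of a reliable code must occupy a large volume of the signal space at a *single* receive antenna. That space has only $T$ complex dimensions, and orthogonal subcodes have to share it.

### A. Separated sets

Disjoint nonempty index sets $\mathcal J_1,\dots,\mathcal J_g$ are *separated* if no local domain meets two of them.

*Lemma 1:* Let $\mathcal J_1,\dots,\mathcal J_g$ be separated, and fix all variables outside their union. Then
$$\mathbf X=\mathbf X_0+\sum_{a=1}^g\mathbf X_a(\mathbf x_{\mathcal J_a}),$$
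where $\mathbf X_0$ is constant and $\mathbb E\mathbf X_a=\mathbf 0$ for $a\ge1$. Further, $\mathrm{Re}(\mathbf h\mathbf X_a\mathbf X_b^H\mathbf h^H)=0$ for all distinct $a,b\ge1$, all row vectors $\mathbf h\in\mathbb C^{n_t}$ and all values of the variables.

*Proof:* Call a function additive if it is a sum of functions of the individual lists $\mathbf x_{\mathcal J_a}$. The metric is additive for all $\mathbf H$ and $\mathbf Y$. Subtracting the metric at $\mathbf Y=\mathbf 0$ shows that $\mathrm{Re}\,tr(\mathbf Y^H\mathbf{HX})$ is additive for all $\mathbf H$ and $\mathbf Y$. Hence $\mathbf X$ is additive, and we may center its summands.

Now take $\mathbf Y=\mathbf 0$, and let $\mathbf h$ be the only nonzero row of $\mathbf H$. Then $\sum_{1\le a<b}\mathrm{Re}(\mathbf h\mathbf X_a\mathbf X_b^H\mathbf h^H)$ is additive. Averaging over all lists but two shows that each term is additive. Each term also has mean zero in either of its two arguments when the other is fixed, so it vanishes. ∎

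The next lemma is a weighted version of a result of Knauer and Ueckerdt [13], and the proof adapts their greedy argument.

*Lemma 2:* Give the indices nonnegative weights with total $B$, and let $b(\mathcal J)$ be the weight of $\mathcal J$. Suppose a tree satisfies condition (i), and $b(\mathcal I_v)\le W$ for all $v$. Then for every $u>0$ there are separated sets with
$$\sum_a\min\{b(\mathcal J_a),u\}\ge\frac{uB}{u+W}.$$

*Proof:* We use induction on the number of indices. If $B\le u$, take all the indices, if there are any, as one set. Otherwise root the tree, and let $\mathcal D_v$ consist of the indices that occur only at $v$ and its descendants. Choose $v$ such that $b(\mathcal D_v)>u$ and $b(\mathcal D_{v'})\le u$ for every child $v'$ of $v$. The nonempty sets $\mathcal D_{v'}$ are separated, and $\mathcal D_v\subseteq\mathcal I_v\cup\bigcup_{v'}\mathcal D_{v'}$.

Put $\sigma=\sum_{v'}b(\mathcal D_{v'})$. If $\sigma\ge u$, select the nonempty sets $\mathcal D_{v'}$. Otherwise select $\mathcal D_v$. In both cases the selection contributes $\max\{\sigma,u\}$ to the sum.

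Delete the indices in $\mathcal I_v\cup\mathcal D_v$. Their weight is at most $\sigma+W\le\max\{\sigma,u\}(u+W)/u$. By (i), every local domain that meets $\mathcal D_v$ lies inside the deleted set. The selected sets are therefore separated from all remaining indices, and the induction hypothesis applies to those. ∎

### B. The lower bound

Identify $\mathbb C^T$ with $\mathbb R^{2T}$. For a zero-mean random matrix $\mathbf X$, let $\boldsymbol\Sigma(\mathbf h)$ be the real covariance matrix of $\sqrt\rho\,\mathbf{hX}$. Define the *volume* of $\mathbf X$ as
$$\phi=\max_{\|\mathbf h\|\le1}\det(\mathbf I+\boldsymbol\Sigma(\mathbf h))^{1/2}.$$
If a code has many more than $\phi$ codewords, many pairs of them are hard to distinguish on the maximizing channel. The key point is that these same pairs have small determinant, and so have poor diversity.

*Lemma 3:* There is a constant $C=C(n_t,T)$ with the following property. Let $\mathbf x$ be uniform on a finite set $\mathcal A$, and let $\mathbf X(\mathbf x)$ have mean zero and volume $\phi$. If $|\mathcal A|\ge C\phi$, then $\mathcal A$ contains at least $|\mathcal A|/8$ disjoint pairs whose codeword differences $\boldsymbol\Delta$ satisfy
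$$\det(\mathbf I+\rho\boldsymbol\Delta\boldsymbol\Delta^H)\le C\phi.$$

*Proof:* See Appendix A. ∎

We measure the reliability of a code by
$$\Lambda=\max\Big\{\frac1{n_r}\log\frac1{P_e},\ \min_{\boldsymbol\Delta}\log\det(\mathbf I+\rho\boldsymbol\Delta\boldsymbol\Delta^H)\Big\},$$
where $\boldsymbol\Delta$ ranges over the differences of distinct codewords.

*Theorem 1:* There is a constant $C=C(n_t,n_r,T)$ such that, for every $\rho>0$, every code, every junction tree and all separated sets,
$$\sum_a\min\{\log|\mathcal A_{\mathcal J_a}|,\Lambda\}\le T\log(1+\rho)+C.\tag{3}$$
Consequently,
$$\log\mathcal O_{\mathsf{GDL}}(\mathcal C)\ge\left(\frac{\log|\mathcal C|}{T\log(1+\rho)+C}-1\right)\Lambda.\tag{4}$$

*Proof:* See Appendix B. ∎

The trellis bound of [8] has the form "rate times transmit diversity". Inequality (4) says that all possible uses of orthogonality, on all possible trees, are worth at most one unit of multiplexing gain in this product.

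## IV. SLIDING-WINDOW CODES AND THE OPTIMAL TRADEOFF

Fix integers $\nu\le T$ and $m$. A *sliding-window code* has $N=T-\nu+1$ encoding groups, each consisting of $m$ real symbols from a centered $q$-PAM with unit spacing. Its codewords are
$$\mathbf X=\frac\theta q\sum_{k=1}^N\sum_{i=1}^m s_{k,i}\mathbf A_{k,i},\tag{5}$$
where $\theta$ normalizes the power and $\mathbf A_{k,i}$ is zero outside columns $k,\dots,k+\nu-1$. We do not require the weight matrices to be linearly independent over $\mathbb R$, since the GDL does not need this.

Each column of $\mathbf X$ depends on at most $\nu$ consecutive groups, and the ML metric is a sum over columns. Hence the path whose $t^{th}$ vertex holds the groups covering column $t$ is a junction tree, and
$$\mathcal O_{\mathsf{GDL}}(\mathcal C)\le q^{m\nu}.\tag{6}$$

*Theorem 2:* Let $0<r<\min(n_t,n_r)$, $0<d\le d^*(r)$ and $\nu=\lceil d/n_r\rceil+1$. For every sufficiently large $T$ there are sliding-window codes with
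$$|\mathcal C_\rho|\doteq\rho^{rT},\qquad P_e\;\dot\le\;\rho^{-d},\qquad\mathcal O_{\mathsf{GDL}}(\mathcal C_\rho)\;\dot\le\;\rho^{r\nu T/(T-\nu+1)}.$$

*Proof:* See Appendix C. ∎

The window can be much shorter than $n_t$ even when $d=d^*(r)$. These codes can therefore be DMT-optimal while having codeword differences of low rank.

*Theorem 3:* For $0<r<\min(n_t,n_r)$ and $0<d\le d^*(r)$,
$$(r-1)\frac d{n_r}\;\le\;\kappa^*(r,d)\;\le\;r\left(\Big\lceil\frac d{n_r}\Big\rceil+1\right).\tag{7}$$
In particular, $\kappa^*=(1+o(1))\,rd/n_r$ whenever both $r$ and $d/n_r$ tend to infinity. For $n_t=n_r=n$, uniformly in $r$,
$$\kappa^*(r,d^*(r))=\frac{r(n-r)^2}{n}+O(n).$$

*Proof:* For the lower bound, divide (4) by $\log\rho$ and let $\rho\to\infty$. For the upper bound, let $T\to\infty$ in Theorem 2. The last statement follows because $0\le d_{n,n}(r)-(n-r)^2\le1/4$. ∎

*Example 1:* Take $n_t=n_r=32$ and $r=16$, so that $d^*=256$. Then $120\le\kappa^*\le144$. For threaded minimal-delay DMT-optimal codes, exhaustive search has exponent $512$ and the sphere decoder of [11] has exponent $256$. ∎

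*Example 2:* Rate-$1/2$ orthogonal designs exist for every $n_t$ [2]. For $r<1/2$ they attain $d=n_tn_r(1-2r)$ with complexity exponent $r$, however large $n_t$ is. Hence the factor $r-1$ in (7) cannot be replaced by $r-\gamma$ for any $\gamma<1/2$. ∎

## V. LINEAR DESIGNS WITH NVD OR FULL DIVERSITY

We now consider a fixed design $\sum_{i=1}^Ks_i\mathbf A_i$ of rate $R=K/(2T)$. Its weight matrices are linearly independent over $\mathbb R$, and its variables are independent $q$-PAM symbols. Lattice-encoded groups are brought to this form by a change of basis, as in [1, Example G.1].

Two symbols are *orthogonal* if $\mathbf A_i\mathbf A_l^H+\mathbf A_l\mathbf A_i^H=\mathbf 0$. By Lemma 1 and expansion of the metric, a tree satisfying (i) is a junction tree exactly when every non-orthogonal pair shares a local domain. Let $w$ be the least possible size of the largest local domain. The GDL complexity order is then $q^w$, and we call $w$ the *width* of the design.

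*Lemma 4:* Let $S=K-w>0$. An optimal junction tree has either two separated sets, each of size at least $S/2$, or three separated sets of total size at least $S$, none holding more than half of that total.

*Proof:* For adjacent vertices $v,v'$, let $\mathcal J(v,v')$ consist of the indices that occur only on the $v'$ side of the edge. For fixed $v$, the nonempty ones among these sets are separated and have total size $K-|\mathcal I_v|\ge S$.

Suppose that at some $v$ they all have size at most $S/2$. Merge the two smallest as long as four or more remain. No set ever exceeds half of the total, and we end in one of the two stated cases.

Otherwise, each $v$ chooses a neighbor $v'$ with $|\mathcal J(v,v')|>S/2$. A tree has more vertices than edges, so some edge is chosen from both ends. The two corresponding sets are separated. ∎

### A. Designs with non-vanishing determinant

A design has *NVD* if $\det(\boldsymbol\Delta\boldsymbol\Delta^H)$ is bounded away from zero over all nonzero integer combinations $\boldsymbol\Delta$ of its weight matrices.

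*Theorem 4:* Every NVD design of rate $R>1$ and any delay has $w\ge2n_t(\sqrt R-1)^2$. If $T=n_t$, then also $w\ge K-4n_t$.

*Proof:* Scale the design by a constant times $1/q$ to meet the power constraint, and set $\rho=q^{2\beta}$ with $\beta>1$. Put $u=2n_t(\beta-1)$. The NVD property gives $\Lambda\ge u\log q-O(1)$. Dividing (3) by $\log q$ and letting $q\to\infty$, we obtain
$$\sum_a\min\{|\mathcal J_a|,u\}\le2\beta T=2T+\frac{uT}{n_t}\tag{8}$$
for all separated sets and all $u>0$.

Lemma 2 with unit weights now gives $Ku/(u+w)\le2\beta T$, that is, $w\ge2n_t(\beta-1)(R/\beta-1)$. Taking $\beta=\sqrt R$ proves the first claim.

For $T=n_t$, take $u=\max_a|\mathcal J_a|$ in (8). It follows that the sets other than a largest one have total size at most $2n_t$. For the sets of Lemma 4, this total is at least $(K-w)/2$. ∎

Full-rate square NVD designs exist for every $n_t$ [15], and their subdesigns have $w\le2n_tR$. Thus, as $R\to\infty$, no NVD design of any delay improves on the exponent of exhaustive search of a minimal-delay code by a constant factor.

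### B. Square full-diversity designs

Let $T=n_t=n$, and assume only full diversity. Every weight matrix is then invertible. For a set $\mathcal J$ of symbols, let $V_{\mathcal J}$ be the real span of its weight matrices, and put $\mu(\mathcal J)=\max_{\mathbf h}\dim_{\mathbb R}\mathbf hV_{\mathcal J}$.

*Lemma 5:* Let $\mathcal J_1,\dots,\mathcal J_g$, $g\ge2$, be nonempty, mutually orthogonal sets of symbols, and let $\mu_a=\mu(\mathcal J_a)$. Then
$$\sum_a\mu_a\le2n\qquad\text{and}\qquad|\mathcal J_a|\le\mu_a+\mu_a^2/2^g.$$
In particular, the smaller of any two of these sets has size at most $n+n^2/2^g$.

*Proof:* A generic $\mathbf h$ attains all $g$ maxima. The spaces $\mathbf hV_{\mathcal J_a}$ are orthogonal in $\mathbb R^{2n}$, which gives the first inequality.

Fix $a$, and write $V=V_{\mathcal J_a}$ and $V_0=\{\mathbf X\in V:\mathbf{hX}=\mathbf 0\}$. We use a standard observation on locally linearly dependent operators (see [14]): $\mathbf{eX}\in\mathbf hV$ for every row vector $\mathbf e$ and every $\mathbf X\in V_0$. Indeed, $(\mathbf h+t\mathbf e)V$ contains $\mathbf{eX}$ for real $t\ne0$, so otherwise its dimension would exceed $\mu_a$ for small $t$. Hence the sum $U$ of the row spaces of the matrices in $V_0$ has complex dimension $p\le\mu_a/2$.

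Multiply the design on the left by the inverse of a weight matrix from a second set. This preserves orthogonality and row spaces. The matrices in $V_0$ become skew-Hermitian, so they are determined by their action on $U$. Choose one weight matrix $\mathbf B_l$ from each of the other $g-2$ sets. These are invertible and skew-Hermitian, and they anticommute with one another and with $V_0$. In particular, they preserve $U$.

Let $\boldsymbol\Gamma_l$ be the sign of the Hermitian operator $j\mathbf B_l$ on $U$. It is an odd polynomial in $j\mathbf B_l$, so the $\boldsymbol\Gamma_l$ are unitary involutions with the same anticommutation relations. The maps $\mathbf X\mapsto\boldsymbol\Gamma_l\mathbf X\boldsymbol\Gamma_l$ are commuting involutions. Taking the trace of the projection onto their common $(-1)$-eigenspace, we find that this space has complex dimension
$$2^{-(g-2)}\sum_{L\subseteq\{1,\dots,g-2\}}(-1)^{|L|}\Big|tr\prod_{l\in L}\boldsymbol\Gamma_l\Big|^2\le\frac{p^2}{2^{g-2}}.$$
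The inequality holds because a nonempty product of even length anticommutes with each of its factors, and so has trace zero. Skew-Hermitian matrices that are independent over $\mathbb R$ are independent over $\mathbb C$. Therefore $\dim V_0\le\mu_a^2/2^g$, while $|\mathcal J_a|=\mu_a+\dim V_0$.

The last claim holds because one of any two sets has $\mu_a\le n$. ∎

A CML decoder either searches a set of symbols exhaustively, or conditions on a subset and splits the rest into two or more mutually orthogonal groups, which it decodes recursively. Let $q^{w_{\mathsf{CML}}}$ be the least complexity order obtained in this way.

*Theorem 5:* The following hold for $n\times n$ full-diversity designs in $K$ real symbols.

1) Every such design has $w\ge K-n^2/2-4n$. For every $K$ with $n^2\le K\le2n^2$, there is one with $w\le K-(n-1)^2/2$.
2) Every such design has $w_{\mathsf{CML}}\ge K-n^2/4-3n$.
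3) If the design is $g$-group decodable with $g\ge2$ groups of equal size, then $R\le n/(g2^{g-1})+1$.

*Proof:* See Appendix D. ∎

When $g2^{\lfloor(g-1)/2\rfloor}$ divides $n$, the $g$-group codes of [5] have rate $n/(g2^{g-1})+(g^2-g)/(2n)$. This is within one of the bound in part 3. Adding conditioned symbols to the two-group codes of [5] gives $w_{\mathsf{CML}}\le K-n^2/4+O(n)$ for $K\ge n^2$. At full rate, the optimal exponents are therefore $3n^2/2+O(n)$ for the GDL and $7n^2/4+O(n)$ for CML decoding.

*Example 3:* For $n=32$ and full rate, $K=2048$. Part 1 gives a code with $w\le1567$. Every full-diversity code has $w_{\mathsf{CML}}\ge1696$, and every NVD code has $w\ge1920$. The bound of [7] is $1025$. ∎

*Remark:* PAM symbols can also be eliminated by hard-limiting [1, Section V-C]. Restoring each eliminated symbol at a new leaf, together with its neighbors, gives an ordinary junction tree whose local domains are larger by at most one real symbol. Hard-limiting therefore lowers the bounds of this section by at most $1$. It lowers the left side of (7) by at most $1/2$, since one real symbol reliably carries at most $(\frac12+o(1))\log\rho$ nats.

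## VI. CONCLUSION

To leading order, the SNR exponent of the least GDL decoding complexity is the product of the multiplexing gain and the diversity gain per receive antenna. No use of orthogonality can improve on this law, and sliding-window codes attain it along the whole DMT. The following questions are not settled here.

- The bounds in (7) do not coincide at fixed $r$, and the lower bound is empty for $r\le1$. Does it hold with $r-1/2$ in place of $r-1$? By Example 2, no smaller subtraction is possible.
- The weight matrices in Theorem 2 are chosen at random. Is there an algebraic construction?
- Theorem 4 shows that the GDL saves at most $4n_t$ symbols on a square NVD design. What is the best constant?

## APPENDIX A
## PROOF OF LEMMA 3

Constants here depend only on $n_t$ and $T$. The case $\mathbf X\equiv\mathbf 0$ is trivial. Otherwise write $\mathbf X=\sum_{i=1}^m\xi_i\mathbf B_i$, where $m\le2n_tT$ and the real random vector $\boldsymbol\xi$ has mean zero and identity covariance. Let $\mathbf M(\mathbf h)$ be the real $2T\times m$ matrix of the map $\mathbf z\mapsto\sqrt\rho\sum_iz_i\mathbf{hB}_i$. It is real-linear in $\mathbf h$, and $\boldsymbol\Sigma(\mathbf h)=\mathbf M(\mathbf h)\mathbf M(\mathbf h)^\top$. Let $\mathbf h_0$ attain the maximum that defines $\phi$, and put $\mathbf M=\mathbf M(\mathbf h_0)$.

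*Step 1: The maximizing channel controls all others.* We claim that, for all $\mathbf e\in\mathbb C^{n_t}$ and $\mathbf z\in\mathbb R^m$,
$$\|(\mathbf I+\mathbf{MM}^\top)^{-1/2}\mathbf M(\mathbf e)\mathbf z\|\le C\,\|\mathbf e\|\,\|(\mathbf z,\mathbf{Mz})\|.\tag{9}$$
This is a quantitative form of the observation used in Lemma 5.

We may assume that $\|(\mathbf z,\mathbf{Mz})\|=1$. Choose $\mathbf z_1=\mathbf z,\mathbf z_2,\dots,\mathbf z_m$ so that the vectors $\mathbf f_i=(\mathbf z_i,\mathbf{Mz}_i)$ form an orthonormal basis of the graph of $\mathbf M$ in $\mathbb R^m\oplus\mathbb R^{2T}$. Consider the exterior product
$$\mathbf p(\mathbf h)=(\mathbf z_1,\mathbf M(\mathbf h)\mathbf z_1)\wedge\dots\wedge(\mathbf z_m,\mathbf M(\mathbf h)\mathbf z_m).$$
Its squared norm is the Gram determinant $\det[\mathbf z_1\cdots\mathbf z_m]^2\det(\mathbf I+\boldsymbol\Sigma(\mathbf h))$. On the unit ball this is largest at $\mathbf h_0$, where it equals $1$.

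Now $\mathbf p$ is a polynomial of degree at most $m$ in $2n_t$ real variables, and all norms on the space of such polynomials are equivalent. Hence its derivative $\partial_{\mathbf e}\mathbf p$ at $\mathbf h_0$ in the direction $\mathbf e$ has norm at most $C\|\mathbf e\|$. For any unit vector $\mathbf f$ orthogonal to the graph, the product rule gives
$$\langle\partial_{\mathbf e}\mathbf p,\ \mathbf f\wedge\mathbf f_2\wedge\dots\wedge\mathbf f_m\rangle=\langle(\mathbf 0,\mathbf M(\mathbf e)\mathbf z),\ \mathbf f\rangle.$$
The other terms vanish because they contain the factor $\mathbf f_1$. Thus $(\mathbf 0,\mathbf M(\mathbf e)\mathbf z)$ lies within distance $C\|\mathbf e\|$ of the graph. The squared distance from a point $(\mathbf 0,\mathbf y)$ to the graph is
$$\min_{\mathbf z'}\big(\|\mathbf z'\|^2+\|\mathbf y-\mathbf{Mz}'\|^2\big)=\mathbf y^\top(\mathbf I+\mathbf{MM}^\top)^{-1}\mathbf y,$$
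and (9) follows.

*Step 2: Finding pairs.* By Markov's inequality, at least half of the messages have $\|\boldsymbol\xi\|^2\le2m$. Use orthonormal coordinates in which $\mathbf M^\top\mathbf M=\mathrm{diag}(\sigma_i^2)$. Divide the cube $[-\sqrt{2m},\sqrt{2m}]^m$ into boxes whose $i^{th}$ side is at most $(1+\sigma_i^2)^{-1/2}$. This takes at most $C_1\prod_i(1+\sigma_i^2)^{1/2}=C_1\phi$ boxes, for a constant $C_1$.

Pair the messages within each box, leaving out at most one per box. If $|\mathcal A|\ge4C_1\phi$, we obtain at least $|\mathcal A|/8$ pairs. For each pair, the difference $\mathbf z$ of the two values of $\boldsymbol\xi$ satisfies $\|(\mathbf z,\mathbf{Mz})\|^2\le m$.

*Step 3: The determinant.* For such a pair, let $\boldsymbol\Delta=\sum_iz_i\mathbf B_i$. Let $\mathbf Z$ be the real matrix of the map $\mathbf e\mapsto\mathbf M(\mathbf e)\mathbf z=\sqrt\rho\,\mathbf e\boldsymbol\Delta$. By (9), $\mathbf I+\mathbf{ZZ}^\top\preceq C(\mathbf I+\mathbf{MM}^\top)$. The singular values of $\mathbf Z$ are those of $\sqrt\rho\,\boldsymbol\Delta$, each taken twice. Therefore
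$$\det(\mathbf I+\rho\boldsymbol\Delta\boldsymbol\Delta^H)^2=\det(\mathbf I+\mathbf{ZZ}^\top)\le C\phi^2.\qquad∎$$

## APPENDIX B
## PROOF OF THEOREM 1

Discard any set with $|\mathcal A_{\mathcal J_a}|=1$, since it contributes nothing to (3). By Markov's inequality, we can fix the variables outside $\bigcup_a\mathcal J_a$ so that the conditional energy is at most $3T$ and the conditional error probability is at most $3P_e$. Apply Lemma 1, and let $\boldsymbol\Sigma_a(\mathbf h)$ and $\phi_a$ be the covariance and the volume of $\mathbf X_a$.

*Upper bound on the volumes.* For each $\mathbf h$, the matrices $\boldsymbol\Sigma_a(\mathbf h)$ have mutually orthogonal ranges. The encoder is one-to-one, so all of them are nonzero for generic $\mathbf h$. Hence $g\le2T$. For $\|\mathbf h\|\le1$ their traces sum to at most $3\rho T$, and the arithmetic–geometric mean inequality gives
$$\prod_a\det(\mathbf I+\boldsymbol\Sigma_a(\mathbf h))=\det\Big(\mathbf I+\sum_a\boldsymbol\Sigma_a(\mathbf h)\Big)\le(1+3\rho/2)^{2T}.$$
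The left side is a product of at most $2T$ polynomials, each of degree at most $4T$. For such polynomials, the supremum norm of the product on the unit ball is at least $c(n_t,T)$ times the product of the supremum norms. This follows by compactness, because a product of nonzero polynomials is nonzero. Thus
$$\sum_a\log\phi_a\le T\log(1+\rho)+C.\tag{10}$$

*Lower bound on each volume.* We show that
$$\min\{\log|\mathcal A_{\mathcal J_a}|,\Lambda\}\le\log\phi_a+C.\tag{11}$$
This is clear if $|\mathcal A_{\mathcal J_a}|<C\phi_a$. Otherwise Lemma 3 applies, and it shows at once that the second term in the definition of $\Lambda$ is at most $\log\phi_a+C$.

For the first term, consider two codewords with difference $\boldsymbol\Delta$. Under any decoder, the mean of their error probabilities is at least that of the optimal binary test. The Gaussian tail satisfies $Q(t)\ge ce^{-t^2}$ for $t\ge0$, so this mean is at least
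$$\mathbb E\,Q\big(\sqrt{\rho/2}\,\|\mathbf H\boldsymbol\Delta\|\big)\ge c\,\mathbb E\,e^{-\rho\|\mathbf H\boldsymbol\Delta\|^2}=c\det(\mathbf I+\rho\boldsymbol\Delta\boldsymbol\Delta^H)^{-n_r}.$$
The pairs of Lemma 3 cover at least a quarter of $\mathcal A_{\mathcal J_a}$, and their differences do not depend on the other lists $\mathbf x_{\mathcal J_b}$. Hence $3P_e\ge c\,\phi_a^{-n_r}$, which proves (11).

Summing (11) and using (10) gives (3). Finally, apply Lemma 2 to an optimal junction tree, with weights $\log|\mathcal A_k|$, $W=\log\mathcal O_{\mathsf{GDL}}(\mathcal C)$ and $u=\Lambda$. Then (3) yields
$$\frac{\Lambda\log|\mathcal C|}{\Lambda+W}\le T\log(1+\rho)+C,$$
which rearranges to (4). ∎

## APPENDIX C
## PROOF OF THEOREM 2

We combine random coding, as in [10], with a determinant argument of the kind used in [15], [16]. Constants here may depend on every parameter except $\rho$.

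Put $\tau=d/n_r$. We first check that $\tau<n_t-r$. If $n_r<n_t$, convexity gives $d^*(r)\le n_t(n_r-r)<n_r(n_t-r)$. If $n_r\ge n_t\ge2$, then $d^*$ is convex and not affine on $[0,n_t]$, so it lies strictly below the chord $n_r(n_t-r)$ at interior points.

Take $T\ge\max\{\nu,n_t+n_r-1\}$ large enough that
$$r'=\frac{rT}{T-\nu+1}<n_t-\tau.$$
In (5), set $q=\lceil\rho^{r'/m}\rceil$, where the constant $m>2n_t\nu$ is chosen below. The stated size and complexity follow from (5) and (6), once the encoder is shown to be one-to-one. Draw the entries of all the $\mathbf A_{k,i}$ inside their windows independently from $\mathcal{CN}(0,1)$.

A difference of two messages is a list of vectors $\mathbf z_1,\dots,\mathbf z_N\in\mathbb Z^m$ with entries of magnitude below $q$. Let $J=\{k:\mathbf z_k\ne\mathbf 0\}$ be its support, and let $L$ be the number of columns covered by the groups in $J$. Then
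$$\nu\le L\le T,\qquad|J|\le L-\nu+1\le L-\tau.\tag{12}$$
The covered columns of the codeword difference $\boldsymbol\Delta$ are independent. Column $t$ has i.i.d. $\mathcal{CN}(0,v_t)$ entries, where
$$v_t=\frac{\theta^2}{q^2}\sum_{k\text{ covers }t}\|\mathbf z_k\|^2,\qquad\frac{\theta^2}{q^2}\le v_t\le C.$$

*Step 1: All determinants are large.* Put $\eta=2r'/m$. We have $\rho\boldsymbol\Delta\boldsymbol\Delta^H\succeq c\rho^{1-\eta}\mathbf{GG}^H$, where $\mathbf G$ is an $n_t\times L$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries. Let $\tau_1>\tau$, and suppose that $\eta<1$ and $\tau_2=\tau_1/(1-\eta)<\min(n_t,\nu)$. By (1) and (2), uniformly over the differences,
$$\Pr\{\det(\mathbf I+\rho\boldsymbol\Delta\boldsymbol\Delta^H)\le\rho^{\tau_1}\}\;\dot\le\;\rho^{-(1-\eta)(n_t-\tau_2)(L-\tau_2)}.$$
By (12), each support $J$ admits at most $C\rho^{r'(L-\tau)}$ differences. Also, $(n_t-\tau)(L-\tau)>r'(L-\tau)$ for each of the finitely many values of $L$. We can therefore fix $m$ large and $\tau_1>\tau$ close to $\tau$ so that the union bound tends to zero.

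Choose the constant $\theta$ so small that $\theta\sum_{k,i}\|\mathbf A_{k,i}\|\le\sqrt T$ with probability at least $3/4$. Call the weights *good* if this inequality holds and
$$\det(\mathbf I+\rho\boldsymbol\Delta\boldsymbol\Delta^H)\ge\rho^{\tau_1}\quad\text{for all pairs of distinct messages.}\tag{13}$$
For large $\rho$, the weights are good with probability at least $1/2$. Good weights give a one-to-one encoder that meets the power constraint and has $\|\boldsymbol\Delta\|^2\le T$.

Define $y$ by $\det(\mathbf I+\rho\mathbf H^H\mathbf H)=\rho^y$. By (1), channels with $y<r$ contribute $\dot\le\,\rho^{-d}$ to $P_e$. Two ranges of $y$ remain.

*Step 2: Channels with $y>n_t-\tau$.* Assume that the weights are good. Let $a_i$ be the eigenvalues of $\mathbf H^H\mathbf H$ in increasing order, and let $b_i$ be those of $\boldsymbol\Delta\boldsymbol\Delta^H$ in decreasing order. Then $\sum_ia_ib_i\le\|\mathbf H\boldsymbol\Delta\|^2$. For $\rho\ge1$,
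$$(1+\rho a_i)(1+\rho b_i)\le\rho(1+a_i+b_i+\rho a_ib_i).$$
Multiplying over $i$ and using (13), we obtain
$$1+\|\mathbf H\|^2+T+\rho\|\mathbf H\boldsymbol\Delta\|^2\ge\rho^{(\tau_1-\tau)/n_t}.$$
An ML error requires $\rho\|\mathbf H\boldsymbol\Delta\|^2\le4\|\mathbf N\|^2$ for some $\boldsymbol\Delta$. It therefore requires $1+T+\|\mathbf H\|^2+4\|\mathbf N\|^2\ge\rho^{(\tau_1-\tau)/n_t}$. The probability of this event decays faster than every power of $\rho$.

*Step 3: Channels with $r\le y\le n_t-\tau$.* Fix $\mathbf H$, and average over all choices of the weights. The pairwise error probability is at most
$$\mathbb E\,e^{-\rho\|\mathbf H\boldsymbol\Delta\|^2/4}=\prod_t\det\Big(\mathbf I+\frac{\rho v_t}4\mathbf H^H\mathbf H\Big)^{-1}\le C\rho^{-Ly}\prod_tv_t^{-n_t},$$
where $t$ ranges over the covered columns and we have used $v_t\le C$.

Assign each covered column to one group in $J$ that covers it. Each group receives at most $\nu$ columns, and $\|\mathbf z_k\|\le q\sqrt m$. Hence
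$$\prod_tv_t^{-n_t}\le C\prod_{k\in J}(q/\|\mathbf z_k\|)^{2n_t\nu}.$$
Since $m>2n_t\nu$, the sum of $(q/\|\mathbf z\|)^{2n_t\nu}$ over the nonzero $\mathbf z\in\mathbb Z^m$ with entries of magnitude below $q$ is at most $Cq^m$. By the union bound and (12), the averaged error probability given $\mathbf H$ is at most
$$C\max_{\nu\le L\le T}\rho^{-Ly+r'(L-\nu+1)}\le C\rho^{-\min\{\tau y,\ T(y-r)\}}.\tag{14}$$
For the last step, the exponent is affine in $L$, so it suffices to evaluate it at $L=\nu-1\ge\tau$ and at $L=T$.

Divide $[r,n_t-\tau]$ into finitely many short intervals, and apply (1) and (14) on each. Letting the mesh tend to zero shows that the averaged contribution of this range has exponent at least
$$\min_{r\le y\le n_t-\tau}\big[d^*(y)+\min\{\tau y,\ T(y-r)\}\big].$$
We check that this is at least $d$. The slopes of $d^*$ are at least $-(n_t+n_r-1)\ge-T$, so $d^*(y)+T(y-r)\ge d^*(r)\ge d$. If $y\ge n_r$, then $\tau y\ge d$. If $y<n_r$, then (2) and $n_t-y\ge\tau$ give
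$$d^*(y)+\tau y\ge\tau(n_r-y)+\tau y=d.$$

Good weights have probability at least $1/2$, so for some good choice the contribution of this range is at most twice its average. That choice has $P_e\,\dot\le\,\rho^{-d}$. ∎

## APPENDIX D
## PROOF OF THEOREM 5

*Part 1.* We may assume that $S=K-w>0$. In the first case of Lemma 4, Lemma 5 gives $S/2\le n+n^2/4$. In the second case, the two largest sets both have size at least $S/4$, and Lemma 5 with $g=3$ gives $S/4\le n+n^2/8$. In either case $S\le n^2/2+4n$.

For the construction, let $\mathbf F_{l,l'}$ be the matrix units. Let $\mathbf E$ range over the $n^2$ Hermitian matrices
$$\mathbf F_{l,l},\qquad\mathbf F_{l,l'}+\mathbf F_{l',l},\qquad j(\mathbf F_{l,l'}-\mathbf F_{l',l})\qquad(l<l').$$
Write $\mathrm{lo}(\mathbf E)$ and $\mathrm{hi}(\mathbf E)$ for the smallest and the largest index involved. Define
$$\mathbf P_{\mathbf E}=\mathbf E+2\mathbf I,\qquad\mathbf Q_{\mathbf E}=j(\mathbf E+2\mathbf I).$$
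These $2n^2$ matrices are invertible. They are also independent over $\mathbb R$. Indeed, suppose that $\sum c_{\mathbf E}\mathbf P_{\mathbf E}=\mathbf 0$, and put $\sigma=\sum c_{\mathbf E}$. The diagonal basis elements then have coefficient $-2\sigma$ and the others have coefficient $0$. Thus $\sigma=-2n\sigma$, and all coefficients vanish. The same applies to the $\mathbf Q_{\mathbf E}$, which are skew-Hermitian.

If $\mathrm{hi}(\mathbf E)<\mathrm{lo}(\mathbf E')$, then $\mathbf E$ and $\mathbf E'$ commute, and so $\mathbf P_{\mathbf E}$ and $\mathbf Q_{\mathbf E'}$ are orthogonal.

Keep the $\lceil K/2\rceil$ matrices $\mathbf P_{\mathbf E}$ with smallest $\mathrm{hi}$, and the $\lfloor K/2\rfloor$ matrices $\mathbf Q_{\mathbf E}$ with largest $\mathrm{lo}$. On a path with vertices $k=1,\dots,n$, place at vertex $k$ the kept $\mathbf P_{\mathbf E}$ with $\mathrm{hi}(\mathbf E)\ge k$ and the kept $\mathbf Q_{\mathbf E}$ with $\mathrm{lo}(\mathbf E)\le k$.

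Each symbol occupies an interval of the path. All the $\mathbf P$'s meet at vertex $1$, and all the $\mathbf Q$'s meet at vertex $n$. A non-orthogonal pair $\mathbf P_{\mathbf E},\mathbf Q_{\mathbf E'}$ meets at vertex $\mathrm{hi}(\mathbf E)$. The path is therefore a junction tree. The number of symbols absent from vertex $k$ is at least
$$\min\{\lfloor K/2\rfloor,\ (k-1)^2+(n-k)^2\}\ge(n-1)^2/2.$$

To obtain full diversity we rescale the weights, as in [5]. Multiply the kept matrices $\mathbf A_1,\dots,\mathbf A_K$ by algebraically independent real numbers $\theta_1,\dots,\theta_K$, which preserves orthogonality. For a nonzero integer vector $\mathbf z$, $\det(\sum_i\theta_iz_i\mathbf A_i)$ is a polynomial in the $\theta_i$ over $\mathbb Q(j)$. The coefficient of $\theta_i^n$ is $z_i^n\det\mathbf A_i$, so the polynomial is nonzero, and hence so is its value.

*Part 2.* Follow a largest group at every split of the CML decoder. Let $\mathcal J_0$ be the final group, and let $\mathcal J_1,\dots,\mathcal J_{g-1}$ be the groups left behind. These $g$ sets are mutually orthogonal, and $w_{\mathsf{CML}}\ge K-S'$, where $S'=\sum_{a\ge1}|\mathcal J_a|$. If there is no split, then $S'=0$. Otherwise we apply Lemma 5.

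If $g\ge4$, then $S'\le2n+(2n)^2/16$. If $g=2$, then $S'\le n+n^2/4$. If $g=3$ and there is a single split, then $S'\le2(n+n^2/8)$.

In the remaining case there are two splits into two groups. The first produces $\mathcal J_1$ and a set $\mathcal F$ with $|\mathcal F|\ge|\mathcal J_1|$. The second produces $\mathcal J_0,\mathcal J_2\subset\mathcal F$ with $|\mathcal J_0|\ge|\mathcal J_2|$. Put $\mu=\mu(\mathcal J_1)$. Lemma 5, applied to $(\mathcal J_0,\mathcal J_1,\mathcal J_2)$ and to $(\mathcal J_1,\mathcal F)$, gives
$$|\mathcal J_2|\le n+\frac{(2n-\mu)^2}{32},\qquad|\mathcal J_1|\le2n+\min\Big\{\frac{\mu^2}8,\ \frac{(2n-\mu)^2}4\Big\}.$$
Use the first entry of the minimum when $\mu\le6n/5$, and the second otherwise. This gives $S'\le3n+n^2/5$. In all cases, $S'\le n^2/4+3n$.

*Part 3.* Some group has $\mu_a\le2n/g$. By Lemma 5, $K/g\le2n/g+4n^2/(g^22^g)$. Multiplying by $g/(2n)$ gives the claim. ∎
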